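\documentclass[english]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,mathtools}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\croc}[1]{\left\langle #1\right\rangle}
\newcommand{\eps}{\varepsilon}

\newtheorem{proposition}{Proposition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}

\title[Averaging for Models of Plasticity: A Short Proof]{A Short Proof of the Averaging Principle for Markovian Models of Plasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

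\begin{abstract}
Robert and Vignoud have established an averaging principle for a synaptic weight driven by the fast spiking activity of two neurons. We give a short proof of it. One drift inequality, for the polynomial $1+x^6+\|z\|^3$, supplies all the moment estimates. A deterministic compactness argument then gives, in one pass, the tightness, the limiting equation and the control of the weight up to the blow-up time.

The original statement also asserts that the fast process has a unique invariant distribution. We show by an example that this does not follow from its assumptions. Our theorem holds under these assumptions with or without uniqueness, and it is the original statement whenever uniqueness holds. An explicit criterion for uniqueness is also proved.
\end{abstract}

\maketitle

\hrule
\tableofcontents
\hrule

\section{Introduction}

The strength of a synapse changes in response to the spikes of the two neurons that it connects, and it does so much more slowly than these neurons fire. Robert and Vignoud~\cite{RVmodel} have proposed a class of Markov processes to describe this mechanism. The {\em fast} variables are the membrane potential $X$ of the output neuron and a vector $Z$ of traces left by past spikes. The {\em slow} variables are the synaptic weight $W$ and two quantities $\Omega_p$ and $\Omega_d$, which accumulate the signals for its potentiation and its depression. The ratio of the two timescales is a small parameter $\eps$.

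\subsection{Averaging Principles}
The main result of~\cite{RV}, its Theorem~4, states that the slow variables are tight on a time interval $[0,S_0)$, and that their limiting points solve an ODE in which the fast variables are averaged with respect to their equilibrium $\Pi_w$. There are two obstacles. The firing rate and the increments of $\Omega_p$ and $\Omega_d$ are both unbounded, and the ODE may explode in finite time.

The proof in~\cite{RV}, the only one we know of, couples the system with a dominating one and then truncates the latter. Fourth moments of interacting shot-noise processes yield an averaging principle for the truncated system. The truncation is removed by a monotone Picard scheme, and the averaging argument is run a second time for the original system.

The proof below works with the original system only, and it has two ingredients.
\begin{enumerate}
\item A drift inequality shows that one random variable $Q_\eps$, which collects all the quantities to be controlled, has a bounded expectation.
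\item Any sequence of sample paths along which $Q_\eps$ is bounded, with $\eps\to0$, has a subsequence converging to a solution of the averaged equation. This step is deterministic.
\end{enumerate}
The a priori bound on the weight is read off the averaged equation itself. This is why no comparison process and no monotonicity are needed.

\subsection*{Remarks}
\begin{enumerate}
\item {\sc A Correction to the Statement.}\\
Theorem~4 of~\cite{RV} calls $\Pi_w$ the {\em unique} invariant distribution of the fast generator. This clause cannot be proved, because it is false for some models satisfying the assumptions of~\cite{RV}, see Proposition~\ref{PropEq}(c). The argument for it, in Appendix~C of~\cite{RV}, requires the state after the first jump to have a density in dimension at least two, whereas this state is determined by the type and the time of the jump.

We prove all the other assertions, with no additional assumption. When there are several invariant distributions, the limiting equation holds with one of them at almost every instant. When there is only one, Theorem~\ref{Main} is the theorem of~\cite{RV}. Proposition~\ref{PropEq}(b) gives conditions under which this is the case.

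\item {\sc Blow-up Time.}\\
Our $S_0$ is defined by the averaged equation, instead of a dominating equation. If the averaged equation has a unique solution, $S_0$ is its lifetime.
\end{enumerate}

\subsection{Links to Earlier Work}
The tools are classical, and the contribution lies in their arrangement. The identification of limiting occupation measures through the fast generator is the method of Kurtz~\cite{Kurtz}. It is used in~\cite{RV}, and by Helson~\cite{Helson} for another model of plasticity. Arguing path by path, with a limit that involves the whole set of invariant measures, follows Artstein and Vigodner~\cite{AV} for singularly perturbed ODEs and Borkar~\cite{Borkar} for stochastic approximation. Moment bounds from drift inequalities are as in Meyn and Tweedie~\cite{MT}. The sources of the arguments of the Appendix are given there.

\subsection{Organization of the Paper}
Section~\ref{SecModel} defines the model and Section~\ref{SecResults} states the results. Section~\ref{SecEst} contains the estimates, and Theorem~\ref{Main} is proved in Section~\ref{SecProof}. The Appendix is devoted to invariant distributions. It is not used in the proof of the theorem.

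\section{The Stochastic Model}\label{SecModel}

\subsection{Definitions and Notations}
The fast variables take values in $\cS=\R\times\R_+^\ell$, whose points are written $v=(x,z)$. We set $\|z\|=|z_1|+\cdots+|z_\ell|$, and $\croc{\mu,f}$ is the integral of $f$ with respect to $\mu$. The space $\cC_b^1$ consists of the $\cC^1$ functions on $\cS$ for which $\|f\|_{\cC^1}=\|f\|_\infty+\|\nabla f\|_\infty$ is finite, and $\cC^1_c$ is the subspace of those with compact support. The slow variables are written $y=(\omega_p,\omega_d,w)\in\R_+^2\times K_W$, where $K_W$ is an interval of $\R$. The index $a$ ranges over $\{p,d\}$. The letter $C$ denotes finite constants which never depend on $\eps$.

Let $\cP_1$ and $\cP_2$ be independent Poisson processes on $\R_+^2$ with unit intensity. For $\eps\in(0,1]$, the pre-synaptic and post-synaptic spikes are the point processes
\[
\cN_{1}^\eps(\diff t)=\cP_1\bigl((0,\lambda/\eps],\diff t\bigr),\qquad
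\cN_{2}^\eps(\diff t)=\cP_2\bigl((0,\beta(X_\eps(t-))/\eps],\diff t\bigr).
\]

\subsection{The Scaled Process}
The processes $V_\eps=(X_\eps,Z_\eps)$ and $Y_\eps=(\Omega_{\eps,p},\Omega_{\eps,d},W_\eps)$ start from fixed points $v_0=(x_0,z_0)$ and $y_0=(\omega_{p,0},\omega_{d,0},w_0)$, and solve
\begin{equation}\label{SDE}
\left\{
\begin{aligned}
\diff X_\eps(t)&=-X_\eps(t)\diff t/\eps+W_\eps(t)\cN_1^\eps(\diff t)-g(X_\eps(t-))\cN_2^\eps(\diff t),\\
\diff Z_\eps(t)&=(k_0-\gamma\odot Z_\eps(t))\diff t/\eps+\textstyle\sum_{i=1}^2k_i(Z_\eps(t-))\cN_i^\eps(\diff t),\\
\diff\Omega_{\eps,a}(t)&=\bigl(n_{a,0}(Z_\eps(t))-\alpha\Omega_{\eps,a}(t)\bigr)\diff t+\eps\textstyle\sum_{i=1}^2n_{a,i}(Z_\eps(t-))\cN_i^\eps(\diff t),\\
\diff W_\eps(t)&=M(Y_\eps(t))\diff t.
\end{aligned}
\right.
\end{equation}
Here $\lambda>0$, $\alpha\ge0$, and $\odot$ is the coordinatewise product. The mean input of $\Omega_{\eps,a}$ in state $v$ is
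\[
F_a(v)=n_{a,0}(z)+\lambda n_{a,1}(z)+\beta(x)n_{a,2}(z).
\]

\subsection{Fast Processes}
Taking $\eps=1$ and a constant weight $w$ in the first two equations gives a Markov process $(V^w(t))$ on $\cS$, with generator
\begin{multline*}
B_wf(v)=-x\,\partial_xf(v)+(k_0-\gamma\odot z)\cdot\nabla_zf(v)+\lambda\bigl(f(x+w,z+k_1(z))-f(v)\bigr)\\
+\beta(x)\bigl(f(x-g(x),z+k_2(z))-f(v)\bigr).
\end{multline*}
As in~\cite{RV}, a probability distribution $\mu$ on $\cS$ is {\em invariant} for $B_w$ if, for all $f\in\cC_b^1$, the function $B_wf$ is $\mu$-integrable and $\croc{\mu,B_wf}=0$. The set of these distributions is denoted by $\cI_w$.

\subsection{Assumptions}
The following conditions are in force throughout.
\begin{itemize}
\item[(A1)] The functions $\beta$ and $g$ are continuous. For some $c_\beta,c_g\ge0$, we have $\beta=0$ on $(-\infty,-c_\beta]$, $0\le\beta(x)\le C(1+|x|)$ and $0\le g(x)\le\max(c_g,x)$.
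\item[(A2)] We have $\underline\gamma=\min_i\gamma_i>0$ and $k_0\in\R_+^\ell$. For $i=1,2$, the function $k_i$ is continuous, its coordinates are bounded from above, and $z+k_i(z)\in\R_+^\ell$.
\item[(A3)] The function $M$ is continuous and $|M(y)|\le C(1+|y|)$. For non-negative, piecewise continuous, c\`adl\`ag functions $h_p$ and $h_d$, the ODE $w'=M(h_p,h_d,w)$ has a unique solution from each point of $K_W$, and this solution remains in $K_W$.
\item[(A4)] The functions $n_{a,j}$ are Borel and $0\le n_{a,j}(z)\le C(1+\|z\|)$. The set of discontinuities of $F_a$ is negligible for every $\mu\in\cI_w$, $w\in K_W$.
\end{itemize}
They are implied by the assumptions of~\cite{RV}, where the last condition of (A4) is written for ``the'' distribution $\Pi_w$. We do not need the differentiability of $k_i$, nor the decomposition of $M$ into monotone parts, both of which are assumed there.

\section{Averaging Principle Results}\label{SecResults}

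\subsection{Main Result}
\begin{definition}
An {\em averaged path} on $[0,\tau]$ is a continuous function $y=(\omega_p,\omega_d,w)$ with values in $\R_+^2\times K_W$ such that, for $t\le\tau$,
\begin{equation}\label{Avg}
\omega_a(t)=\omega_{a,0}+\int_0^t\bigl(\croc{\pi_s,F_a}-\alpha\omega_a(s)\bigr)\diff s,\qquad
w(t)=w_0+\int_0^tM(y(s))\diff s,
\end{equation}
where $(\pi_s)$ is a probability kernel with $\pi_s\in\cI_{w(s)}$ for almost all $s$.
\end{definition}

\begin{theorem}[Averaging Principle]\label{Main}
There is a deterministic $S_0\in(0,+\infty]$, infinite if $K_W$ is bounded, such that the following holds for every $T<S_0$. The family $(Y_\eps(t),t\le T)$, $\eps\in(0,1)$, is tight in the Skorohod space $\mathcal{D}([0,T],\R^3)$, and any of its limiting points as $\eps\to0$ is almost surely an averaged path.

If $B_w$ has a unique invariant distribution $\Pi_w$ for each $w\in K_W$, the limiting points are continuously differentiable and solve
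\begin{equation}\label{ODE}
\left\{
\begin{aligned}
\omega_a'(t)&=-\alpha\omega_a(t)+\int_{\cS}\bigl(n_{a,0}(z)+\lambda n_{a,1}(z)+\beta(x)n_{a,2}(z)\bigr)\Pi_{w(t)}(\diff x,\diff z),\\
w'(t)&=M(\omega_p(t),\omega_d(t),w(t)).
\end{aligned}
\right.
\end{equation}
\end{theorem}

The next proposition is proved in the Appendix.

\begin{proposition}[Equilibrium of Fast Processes]\label{PropEq}
Let $w\in K_W$.
\begin{itemize}
\item[(a)] The set $\cI_w$ is not empty, and its elements are stationary distributions of the process $(V^w(t))$.
\item[(b)] Suppose that $z\mapsto z+k_i(z)$ is $L_i$-Lipschitz for $\|\cdot\|$, with $L_i\ge1$, and let $b_0,b_1\ge0$ be such that $\beta(x)\le b_0+b_1x^+$. If $w=0$, suppose also that $\beta g$ is non-decreasing on $(-\infty,0]$. Under the condition
\begin{equation}\label{Contr}
\lambda\log L_1+(b_0+b_1\lambda w^+)\log L_2<\underline\gamma,
\end{equation}
the process has a unique stationary distribution $\Pi_w$, and $\cI_w=\{\Pi_w\}$.
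\item[(c)] If $\ell=1$, $\gamma=1$, $k_0=k_2=0$, $k_1(z)=z/(1+z)$ and $\lambda\log2>1$, then $\cI_w$ has more than one element. Moreover, $M$ and the $n_{a,j}$ can be chosen so that no choice of $\Pi_w$ makes~\eqref{ODE} valid for all initial states.
\end{itemize}
\end{proposition}

Condition~\eqref{Contr} always holds when the jumps add constants to the coordinates of $Z$, or reset some of them, since then $L_1=L_2=1$. The example in (c) satisfies the assumptions of~\cite{RV}. It has $L_1=2$ and $L_2=1$, so that the threshold in~\eqref{Contr} cannot be raised.

\subsection{Steps of the Proof}
Lemma~\ref{LemEps} disposes of the values of $\eps$ which are bounded away from $0$. Lemma~\ref{LemLyap} is the drift inequality, and Lemma~\ref{LemQ} derives from it the bound on $\E[Q_\eps]$. Proposition~\ref{PropPath} is the deterministic step. The theorem then follows from Markov's inequality.

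\section{Estimates}\label{SecEst}

\subsection{Construction of the Process}
\begin{lemma}\label{LemEps}
The system~\eqref{SDE}, solved from one spike to the next, does not explode. For any $T>0$ and $\eps_0>0$, the family $(Y_\eps(t),t\le T)$, $\eps\in[\eps_0,1]$, is tight.
\end{lemma}
\begin{proof}
Let $t_1<\cdots<t_m$ be the instants of the points of $\cP_1$ in $(0,\lambda/\eps_0]\times(0,T)$, and let $t_0=0$, $t_{m+1}=T$. They contain the pre-synaptic spikes for all $\eps\ge\eps_0$. Suppose that $(V_\eps,Y_\eps)(t_j)$ is bounded uniformly in $\eps\ge\eps_0$. On $[t_j,t_{j+1})$ the process $X_\eps^+$ is non-increasing, and $\beta(x)\le C(1+x^+)$. The post-synaptic spikes of this interval therefore come from the finitely many points of $\cP_2$ in a bounded rectangle which does not depend on $\eps$. It follows that $X_\eps$, $Z_\eps$, $\Omega_{\eps,a}$ and, by Gronwall's lemma, $W_\eps$ are uniformly bounded on this interval, and hence also at time $t_{j+1}$.

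By induction, almost surely, the paths $Y_\eps$, $\eps\ge\eps_0$, are uniformly bounded, jump only in a common finite subset of $(0,T)$, and are uniformly Lipschitz in between. Their supremum norms are thus bounded in probability, and their Skorohod moduli tend to $0$ in probability, uniformly in $\eps$. This is the criterion for tightness of~\cite[Theorem~13.2]{Bil}.
\end{proof}

\subsection{A Lyapunov Function}
Define
\[
H(v)=1+x^6+\|z\|^3.
\]
This is a polynomial on $\cS$, with compact sublevel sets. Since $|x|\le H^{1/6}$ and $\|z\|\le H^{1/3}$, we have
\begin{equation}\label{Growth}
F_a\le C\sqrt H,\qquad \lambda n_{a,1}^2+\beta n_{a,2}^2\le CH,\qquad \lambda+\beta\le CH.
\end{equation}
For $f\in\cC^1_b$, the function $(w,v)\mapsto B_wf(v)$ is continuous, and
\begin{equation}\label{GrowthB}
|B_wf|\le C\|f\|_{\cC^1}\sqrt H,\qquad |B_wf-B_{w'}f|\le\lambda\|f\|_{\cC^1}|w-w'|.
\end{equation}

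\begin{lemma}\label{LemLyap}
There is $c>0$ and, for each $K>0$, a constant $C_K$ such that, for $|w|\le K$,
\[
B_wH\le C_K-cH\qquad\text{and}\qquad \croc{\mu,H}\le C_K/c\quad\text{for all }\mu\in\cI_w.
\]
\end{lemma}
\begin{proof}
The derivative terms of $B_wH$ add up to at most $-6x^6-3\underline\gamma\|z\|^3+C\|z\|^2$. A spike of either type increases $\|z\|^3$ by at most $C(1+\|z\|^2)$. A pre-synaptic spike increases $x^6$ by at most $C(1+|x|^5)$, with $C$ depending on $K$. A post-synaptic spike requires $x>-c_\beta$. It sends $x\ge c_g$ into $[0,x]$, and $x<c_g$ into $[-c_\beta-c_g,c_g]$, so it increases $x^6$ by at most a constant. With $2c=\min(6,3\underline\gamma)$, we get
\[
B_wH\le-2cH+C\bigl(|x|^5+(1+|x|)(1+\|z\|^2)\bigr)\le-2cH+CH^{5/6}\le C_K-cH.
\]
Let $\phi_n$ be a concave $\cC^1$ function, equal to the identity on $[0,n]$ and constant on $[n+1,\infty)$. Then $\phi_n(H)\in\cC_b^1$ and, by concavity,
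\[
B_w(\phi_n(H))\le\phi_n'(H)B_wH\le C_K-cH\ind{H\le n}.
\]
Integrate with respect to $\mu\in\cI_w$ and let $n\to\infty$.
\end{proof}

We will use two standard consequences of a bound on the integral of $H$.

\begin{lemma}\label{LemUI}\leavevmode
\begin{itemize}
\item[(a)] A sequence of measures $(\nu_n)$ on $\cS$, or on $[0,T]\times\cS$, with $\croc{\nu_n,H}\le R$ has a weakly convergent subsequence. Its limit $\nu$ satisfies $\croc{\nu,H}\le R$. Along this subsequence, $\croc{\nu_n,G}\to\croc{\nu,G}$ for every Borel function $G$ which is continuous $\nu$-almost everywhere and such that $|G|\le C\sqrt H$.
\item[(b)] There is a sequence $(f_k)_{k\ge1}$ with $\|f_k\|_{\cC^1}\le1$ such that, for any $w$, a probability distribution $\mu$ belongs to $\cI_w$ as soon as $\croc{\mu,H}<\infty$ and $\croc{\mu,B_wf_k}=0$ for all $k$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) The first two claims follow from Prohorov's theorem and lower semicontinuity. For bounded $G$, the last one is the mapping theorem for weak convergence. In general, truncating $G$ at $\pm A$ changes each integral by at most $C^2R/A$.

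(b) Take $(f_k)$ dense in the unit ball of the separable space $(\cC^1_c,\|\cdot\|_{\cC^1})$. By~\eqref{GrowthB}, $\croc{\mu,B_wf}=0$ for all $f\in\cC_c^1$. For $f\in\cC^1_b$, apply this to $f\chi(\cdot/n)$, where $\chi\in\cC^1_c$ equals $1$ near the origin, and use~\eqref{GrowthB} and dominated convergence.
\end{proof}

\subsection{The Stopped Process}
Fix $T>0$ and $K>|w_0|$, and let
\[
\tau_\eps=T\wedge\inf\{t\ge0:|W_\eps(t)|\ge K\}.
\]
The drift of the slow variables is $b(y,v)=(F_p(v)-\alpha\omega_p,F_d(v)-\alpha\omega_d,M(y))$. Define
\begin{align*}
D_\eps(t)&=Y_\eps(t)-y_0-\int_0^tb(Y_\eps(s),V_\eps(s))\diff s,\qquad
I_{\eps,k}(t)=\int_0^tB_{W_\eps(s)}f_k(V_\eps(s))\diff s,\\
Q_\eps&=\int_0^{\tau_\eps}H(V_\eps(s))\diff s+\frac1{\sqrt\eps}\Bigl(\sup_{t\le\tau_\eps}|D_\eps(t)|+\sum_{k\ge1}2^{-k}\sup_{t\le\tau_\eps}|I_{\eps,k}(t)|\Bigr).
\end{align*}

\begin{lemma}\label{LemQ}
The constant $C_Q=\sup_{0<\eps<1}\E[Q_\eps]$ is finite.
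\end{lemma}
\begin{proof}
For any $\cC^1$ function $f$, the process
\begin{equation}\label{Mart}
\eps f(V_\eps(t))-\eps f(v_0)-\int_0^tB_{W_\eps(s)}f(V_\eps(s))\diff s
\end{equation}
is a local martingale. Take $f=H\ge0$ and stop at $\tau_\eps$. Localization, Lemma~\ref{LemLyap} and monotone convergence give
\begin{equation}\label{IntH}
c\,\E\left[\int_0^{\tau_\eps}H(V_\eps(s))\diff s\right]\le H(v_0)+C_KT.
\end{equation}
The third coordinate of $D_\eps$ is zero. The first two, and the process~\eqref{Mart} for $f=f_k$, are local martingales whose previsible increasing processes are, respectively, equal to and at most
\[
\eps\int_0^t\bigl(\lambda n_{a,1}^2+\beta n_{a,2}^2\bigr)(V_\eps(s))\diff s\qquad\text{and}\qquad 4\eps\int_0^t\bigl(\lambda+\beta(X_\eps(s))\bigr)\diff s.
\]
By~\eqref{Growth} and~\eqref{IntH}, at time $\tau_\eps$ these have expectation at most $C\eps$. By Doob's inequality, the supremum on $[0,\tau_\eps]$ of the absolute value of each martingale has expectation at most $C\sqrt\eps$, uniformly in $k$. Finally, $-I_{\eps,k}$ differs from~\eqref{Mart} by at most $2\eps$.
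\end{proof}

\section{Proof of the Averaging Principle}\label{SecProof}

\subsection{The Time $S_0$}
Let $\rho(T)$ be the supremum of $|w(\tau)|$ over all $\tau\le T$ and all averaged paths on $[0,\tau]$, and define
\[
S_0=\sup\{T\ge0:\rho(T)<\infty\}.
\]
Clearly $S_0=+\infty$ if $K_W$ is bounded. To see that $S_0>0$, consider an averaged path. As long as $t\le1$ and $|w|\le|w_0|+1$, Lemma~\ref{LemLyap} and~\eqref{Growth} bound $\croc{\pi_t,F_a}$ for almost all $t$. They therefore bound $\omega_a$, and give $|w'|\le C_0$ for some $C_0\ge1$ independent of the path. Hence $\rho(1/C_0)\le|w_0|+1$.

From now on we fix $T<S_0$ and $K>\rho(T)$. Note that $\rho(T)\ge|w_0|$.

\subsection{Limits of Sample Paths}
\begin{proposition}\label{PropPath}
Let $R>0$ and $\eps_n\to0$. For each $n$, let $(V_n,Y_n)$ be a sample path of $(V_{\eps_n},Y_{\eps_n})$ for which $Q_{\eps_n}\le R$. Then a subsequence of $(Y_n)$ converges uniformly on $[0,T]$ to an averaged path.
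\end{proposition}
\begin{proof}
We write $\tau_n$ and $W_n$ for the corresponding values of $\tau_{\eps_n}$ and $W_{\eps_n}$.

\medskip\noindent{\sc Compactness.}
Since $Q_{\eps_n}\le R$, we have, for $t\le T$,
\begin{equation}\label{Approx}
\Bigl|Y_n(t\wedge\tau_n)-y_0-\int_0^{t\wedge\tau_n}b(Y_n(s),V_n(s))\diff s\Bigr|\le R\sqrt{\eps_n}.
\end{equation}
Moreover $|b(y,v)|\le C(|y|+\sqrt{H(v)})$ and, by the Cauchy--Schwarz inequality, the integral of $\sqrt{H(V_n)}$ over $[s,t]\subset[0,\tau_n]$ is at most $\sqrt{R(t-s)}$. By Gronwall's lemma the paths $Y_n(\cdot\wedge\tau_n)$ are uniformly bounded. The integrals in~\eqref{Approx} are then uniformly $1/2$-H\"older in $t$. The occupation measures, defined on $[0,T]\times\cS$ by
\[
\croc{\nu_n,G}=\int_0^{\tau_n}G(s,V_n(s))\diff s,
\]
satisfy $\croc{\nu_n,H}\le R$. By the Arzel\`a--Ascoli theorem and Lemma~\ref{LemUI}(a), along a subsequence,
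\[
\tau_n\to\tau,\qquad Y_n(\cdot\wedge\tau_n)\to y=(\omega_p,\omega_d,w)\text{ uniformly},\qquad\nu_n\to\nu\text{ weakly},
\]
where $y$ is continuous. The time marginal of $\nu$ is Lebesgue measure on $[0,\tau]$. Hence $\nu(\diff s,\diff v)=\ind{s\le\tau}\diff s\,\pi_s(\diff v)$ for a probability kernel with $\croc{\pi_s,H}<\infty$ almost everywhere.

As long as $t\le\tau$ and $w$ has not left $K_W$, the third coordinate of~\eqref{Approx} gives the second equation of~\eqref{Avg} in the limit. So $w$ is the solution provided by (A3), and it cannot reach an endpoint of $K_W$ that is not in $K_W$. This equation therefore holds on the whole of $[0,\tau]$.

\medskip\noindent{\sc Identification.}
For $t\le\tau$, let $G(s,v)=\ind{s\le t}B_{w(s)}f_k(v)$. This function is continuous outside the $\nu$-null set $\{s=t\}$. By~\eqref{GrowthB} and the bound on $I_{\eps_n,k}$ contained in $Q_{\eps_n}\le R$,
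\[
|\croc{\nu_n,G}|\le2^kR\sqrt{\eps_n}+\lambda T\sup_{s\le\tau_n}|W_n(s)-w(s)|\longrightarrow0.
\]
Lemma~\ref{LemUI}(a) gives $\int_0^t\croc{\pi_s,B_{w(s)}f_k}\diff s=0$ for all $t\le\tau$ and all $k$. By Lemma~\ref{LemUI}(b), $\pi_s\in\cI_{w(s)}$ for almost all $s\le\tau$.

Now (A4) shows that $\ind{s\le t}F_a(v)$ is continuous $\nu$-almost everywhere. By~\eqref{Growth}, Lemma~\ref{LemUI}(a) applies to this function, and the first two coordinates of~\eqref{Approx} give the first equation of~\eqref{Avg} in the limit. Thus $y$ is an averaged path on $[0,\tau]$.

\medskip\noindent{\sc Removal of the Stopping.}
By the definition of $\rho$, we have $|W_n(\tau_n)|\to|w(\tau)|\le\rho(T)<K$. On the other hand, $|W_n(\tau_n)|=K$ whenever $\tau_n<T$. Hence $\tau_n=T$ for $n$ large enough.
\end{proof}

\subsection{Proof of Theorem~\ref{Main}}
Let $\Gamma_R$ be the set of uniform limits on $[0,T]$ of sequences $(Y_n)$ as in Proposition~\ref{PropPath}. This proposition has three consequences.
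\begin{itemize}
\item The elements of $\Gamma_R$ are averaged paths.
\item The set $\Gamma_R$ is compact. Indeed, the $n$th term of a sequence in $\Gamma_R$ is within $1/n$ of a sample path with $\eps_n<1/n$ and $Q_{\eps_n}\le R$.
\item For $\eta>0$ there is $\eps_0>0$ such that, for $\eps<\eps_0$, every sample path $Y_\eps$ with $Q_\eps\le R$ is within uniform distance $\eta$ of $\Gamma_R$. Otherwise, a sequence of exceptions would have a limiting point outside $\Gamma_R$.
\end{itemize}
Lemma~\ref{LemQ} and Markov's inequality therefore give
\begin{equation}\label{Close}
\P\bigl(\operatorname{dist}(Y_\eps,\Gamma_R)>\eta\bigr)\le\P(Q_\eps>R)\le C_Q/R,\qquad\eps<\eps_0.
\end{equation}
This holds a fortiori for the complete Skorohod metric, which is smaller than the uniform distance.

On a complete separable metric space, a family of laws is tight if, for every $\eta>0$, the $\eta$-neighborhood of some compact set has mass at least $1-\eta$ under each of them~\cite[Theorem~3.2.2]{EK}. Relation~\eqref{Close} for $\eps<\eps_0$, with $R=C_Q/\eta$, and Lemma~\ref{LemEps} for $\eps\ge\eps_0$ prove the tightness. By~\eqref{Close}, any limiting law as $\eps\to0$ gives mass at least $1-C_Q/R$ to each closed neighborhood of $\Gamma_R$, and hence to $\Gamma_R$. Letting $R\to\infty$, we see that it is carried by averaged paths.

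Suppose finally that $\cI_w=\{\Pi_w\}$ for all $w\in K_W$. Then~\eqref{Avg} is the integral form of~\eqref{ODE}, and it remains to check that $w\mapsto\croc{\Pi_w,F_a}$ is continuous. If $w_n\to w$ in $K_W$, the sequence $\croc{\Pi_{w_n},H}$ is bounded by Lemma~\ref{LemLyap}. By Lemma~\ref{LemUI}(a) and~\eqref{GrowthB}, every limiting point of $(\Pi_{w_n})$ is in $\cI_w$, so that $\Pi_{w_n}\to\Pi_w$. Lemma~\ref{LemUI}(a) and (A4) then give $\croc{\Pi_{w_n},F_a}\to\croc{\Pi_w,F_a}$. \qed

\medskip\noindent{\sc Convergence.}
Suppose that there is at most one averaged path on each interval. Then~\eqref{Close} shows that $Y_\eps$ converges to it in probability, uniformly on $[0,T]$, for $T<S_0$. Conversely, if this path exists on $[0,T]$ then $\rho(T)<\infty$. So $S_0$ is its lifetime.

\begin{thebibliography}{99}

\bibitem{AV} Z.~Artstein and A.~Vigodner, Singularly perturbed ordinary differential equations with dynamic limits, {\em Proc. Roy. Soc. Edinburgh} 126A (1996), 541--569.

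\bibitem{Benaim} M.~Bena\"im, Stochastic persistence, arXiv:1806.08450.

\bibitem{Bil} P.~Billingsley, {\em Convergence of Probability Measures}, 2nd ed., Wiley, 1999.

\bibitem{Borkar} V.~S. Borkar, Stochastic approximation with `controlled Markov' noise, {\em Systems Control Lett.} 55 (2006), 139--145.

\bibitem{BL} K.~A. Borovkov and G.~Last, On level crossings for a general class of piecewise-deterministic Markov processes, arXiv:0705.1863.

\bibitem{DGM} A.~Durmus, A.~Guillin and P.~Monmarch\'e, Piecewise deterministic Markov processes and their invariant measures, arXiv:1807.05421.

\bibitem{EK} S.~N. Ethier and T.~G. Kurtz, {\em Markov Processes: Characterization and Convergence}, Wiley, 1986.

\bibitem{HMS} M.~Hairer, J.~C. Mattingly and M.~Scheutzow, Asymptotic coupling and a general form of Harris' theorem with applications to stochastic delay equations, {\em Probab. Theory Related Fields} 149 (2011), 223--259.

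\bibitem{Helson} P.~Helson, A new stochastic STDP rule in a neural network model, arXiv:1706.00364.

\bibitem{Kurtz} T.~G. Kurtz, Averaging for martingale problems and stochastic approximation, in {\em Applied Stochastic Analysis}, Lecture Notes in Control and Inform. Sci. 177, Springer, 1992, 186--209.

\bibitem{MT} S.~P. Meyn and R.~L. Tweedie, Stability of Markovian processes III: Foster--Lyapunov criteria for continuous-time processes, {\em Adv. Appl. Probab.} 25 (1993), 518--548.

\bibitem{RV} Ph.~Robert and G.~Vignoud, Averaging principles for Markovian models of plasticity, arXiv:2010.08790. The numbering quoted is that of the arXiv version.

\bibitem{RVmodel} Ph.~Robert and G.~Vignoud, Stochastic models of neural synaptic plasticity, arXiv:2010.08195.

\end{thebibliography}

\appendix

\section{Equilibrium of Fast Processes}

We prove Proposition~\ref{PropEq}. The weight $w$ is fixed, and we write $V=(X,Z)$ for $V^w$ and $\cN_i$ for its two spike processes.

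\subsection{Existence and Stationarity}
Theorem~\ref{Main}, applied with $M=0$, $n_{a,j}=0$ and $w_0=w$, produces an averaged path with constant weight $w$. Hence $\cI_w$ is not empty.

The second claim of (a) is of the type of Echeverr\'ia's theorem, see~\cite[Theorem~4.9.17]{EK} and~\cite{DGM}. We give a direct proof, because $\beta$ is unbounded and merely continuous. Write $B_w=\mathcal L+\mathcal A$. Here $\mathcal L$ generates the affine contracting flow $(\Phi_t)$ followed between spikes, and $\mathcal Af=\mathcal Jf-rf$, with $r(v)=\lambda+\beta(x)$ and
\[
\mathcal Jf(v)=\lambda f(x+w,z+k_1(z))+\beta(x)f(x-g(x),z+k_2(z)).
\]
Let $\mu\in\cI_w$ and $q>0$, and set $\mathcal G\phi=\int_0^\infty e^{-qt}\phi\circ\Phi_t\diff t$. If $\phi\in\cC^1_b$, then $\mathcal G\phi\in\cC_b^1$ and $\mathcal L\mathcal G\phi=q\mathcal G\phi-\phi$, so that
\begin{equation}\label{Res}
\croc{\mu,\phi}=\croc{\mu,q\mathcal G\phi+\mathcal A\mathcal G\phi}.
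\end{equation}
Since $\croc{\mu,H}<\infty$, both sides are integrals of $\phi$ with respect to finite signed measures. So~\eqref{Res} holds for all bounded Borel $\phi$. By dominated convergence it also holds when $|\phi|\le C(1+|x|)$, since then $|\mathcal G\phi|+|\mathcal A\mathcal G\phi|\le C(1+x^2)$.

For $\psi$ bounded and continuous, let $f(v)=\E_v[\int_0^\infty e^{-qt}\psi(V(t))\diff t]$. Conditioning on the first spike gives, with $\Lambda(t)=\int_0^t(q+r(\Phi_sv))\diff s$,
\[
f(v)=e^{-\Lambda(t)}f(\Phi_tv)+\int_0^te^{-\Lambda(s)}(\psi+\mathcal Jf)(\Phi_sv)\diff s.
\]
Hence $t\mapsto e^{-qt}f(\Phi_tv)$ is locally absolutely continuous, and its derivative is $-e^{-qt}(\psi+\mathcal Af)(\Phi_tv)$. As $f$ is bounded, it follows that $f=\mathcal G(\psi+\mathcal Af)$. Relation~\eqref{Res} with $\phi=\psi+\mathcal Af$ reads $\croc{\mu,\psi}=q\croc{\mu,f}$. This holds for all $q>0$, so the right-continuous function $t\mapsto\E_\mu[\psi(V(t))]$ is constant, by uniqueness of Laplace transforms. This proves (a).

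\subsection{Uniqueness}
By (a), it suffices to show that there is at most one stationary distribution. We combine a level crossing for $X$, a familiar device in dimension one (see~\cite{BL}), with an asymptotic coupling for $Z$ in the sense of~\cite{HMS}.

\medskip\noindent{\sc The Initial Value of $Z$ is Forgotten.}
We have $\diff X^+\le-X^+\diff t+w^+\cN_1(\diff t)$, and hence $\int_0^tX^+(s)\diff s\le X^+(0)+w^+\cN_1((0,t])$. The process $\cN_2$ is a unit Poisson process run with the clock $\int_0^t\beta(X(s))\diff s$. The law of large numbers therefore gives $\limsup_t\cN_2((0,t])/t\le b_0+b_1\lambda w^+$ almost surely. Two copies started from $(x,z)$ and $(x,z')$, and driven by the same Poisson processes, have the same potential and the same spikes. By~\eqref{Contr}, almost surely,
\begin{equation}\label{Forget}
\|Z(t)-Z'(t)\|\le e^{-\underline\gamma t}L_1^{\cN_1((0,t])}L_2^{\cN_2((0,t])}\|z-z'\|\longrightarrow0.
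\end{equation}

\medskip\noindent{\sc A Level that $X$ Hits.}
We claim that there is $x_*$ such that, for any stationary $\mu$, the hitting time $\sigma$ of $x_*$ by $X$ satisfies $\P_v(\sigma<\infty)>0$ for $\mu$-almost all $v$.

Set $\kappa=w$ if $w\ne0$, and $\kappa=-g(0)$ if $w=0$ and $\beta(0)g(0)>0$. From any state, the following has positive probability. No spike occurs until $X$ is close to $0$. One spike then brings $X/\kappa$ into $(3/4,5/4)$; it is pre-synaptic in the first case and post-synaptic in the second. No spike occurs during the next unit of time. The flow then carries $X$ through $x_*=\kappa/2$.

In the remaining case, $w=0$ and, by monotonicity, $\beta g=0$ on $(-\infty,0]$. Then $X^+(t)\le X^+(0)e^{-t}$, and $X$ does not jump from non-positive values. So $X(t)\to0$. Thus $x=0$ for $\mu$-almost all $v$, and we take $x_*=0$.

\medskip\noindent{\sc Conclusion.}
For $\phi$ bounded and Lipschitz, let
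\[
\Theta=\limsup_{t\to\infty}\frac1t\int_0^t\phi(V(s))\diff s,\qquad u(v)=\E_v[\Theta].
\]
By~\eqref{Forget}, $u(x_*,z)$ is a constant $u_*$. Let $\mu$ be stationary. Under $\P_\mu$, the martingale $u(V(n))=\E_\mu[\Theta\mid V(s),s\le n]$ converges to $\Theta$. Its second moment is constant, so its increments vanish, and $\Theta=u(V(0))$ almost surely. The strong Markov property then gives, for $\mu$-almost all $v$,
\[
u(v)\P_v(\sigma<\infty)=\E_v\bigl[\Theta\ind{\sigma<\infty}\bigr]=u_*\P_v(\sigma<\infty),
\]
that is, $u(v)=u_*$. By Birkhoff's theorem, $\croc{\mu,\phi}=\E_\mu[\Theta]=u_*$. This value does not depend on $\mu$, which proves (b).

\subsection{A Counterexample}
In the setting of (c), the process $Z$ is autonomous, and $0$ is an absorbing point for it. We show that this point is repelling by means of a negative moment, as is usual in stochastic persistence~\cite{Benaim}. For $\theta>0$, the generator maps $z^{-\theta}$ to
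\[
z^{-\theta}\left(\theta-\lambda+\lambda\Bigl(\frac{1+z}{2+z}\Bigr)^{\theta}\right).
\]
At $z=0$ the bracket equals $\theta-\lambda(1-2^{-\theta})$. Since $\lambda\log2>1$, we can fix $\theta$ small enough for this to be negative. The whole expression is then at most $C-c'z^{-\theta}$ on $(0,\infty)$, for some $c'>0$. If $z_0=1$, then $Z(t)\ge e^{-t}$, so Dynkin's formula applies and gives $\sup_t\E[Z(t)^{-\theta}]<\infty$. By Markov's inequality, there is $\eta>0$ such that $\E[Z(t)\wedge1]\ge\eta$ for all $t$.

Take $K_W$ bounded, $w_0=w$, $M=0$, $\omega_{p,0}=0$ and $n_{p,0}(z)=z\wedge1$, and let the other $n_{a,j}$ vanish. Then $S_0=+\infty$, the weight is constant, and
\[
\Omega_{\eps,p}(1)=\int_0^1e^{-\alpha(1-s)}\bigl(Z_\eps(s)\wedge1\bigr)\diff s\in[0,1],
\]
where $Z_\eps(s)$ has the law of $Z(s/\eps)$. For $z_0=0$, this variable is $0$. For $z_0=1$, its mean is at least $\eta e^{-\alpha}$ for all $\eps$. The limiting points are therefore different for the two initial states. However, for any given $\Pi_w$, Equation~\eqref{ODE} has a single solution, which does not depend on $z_0$. So it fails for one of the two initial states. If $\cI_w$ had only one element, the limiting points in Theorem~\ref{Main} would solve this equation for both. This proves (c). \qed

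\end{document}
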